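\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}
\title{The exact number of positive solutions for a logarithmic Schr\"odinger equation with deepening potential well}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We count the positive solutions of the logarithmic Schr\"odinger equation
$$
-\Delta u+\lambda V(x)u=u\log u^2\quad\mbox{in }\R^N,\qquad u\in H^1(\R^N),
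$$
where $N\ge1$ and the continuous potential $V\geq0$ vanishes on $k$ disjoint wells. Alves and Ji found at least $2^k-1$ of them for large $\lambda$. For convex wells and a class of potentials containing all increasing functions of the distance to the wells, we prove that there are \emph{exactly} $2^k-1$, with no restriction on the energy. Each is nondegenerate, and its Morse index is its number of bumps. The main step answers a question of Gallo, Mosconi and Squassina: on every bounded convex domain, in every dimension, the Dirichlet problem for $-\Delta u=u\log u^2$ has only one positive solution.
\end{abstract}

\section{Introduction}

The subject of this paper is the set of all positive solutions of the problem
$$
\left\{
\begin{array}{l}
-\Delta u+\lambda V(x)u=u\log u^2\quad\mbox{in }\R^N,\\
u\in H^1(\R^N),
\end{array}
\right.
\eqno{(P_\lambda)}
$$
when $N\ge1$ and the parameter $\lambda>0$ is large. The potential $V:\R^N\to\R$ is continuous and is always subject to two conditions:
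\begin{itemize}
\item[$(V1)$] $V\ge0$ in $\R^N$.
\item[$(V2)$] There are bounded Lipschitz domains $\Omega_1,\dots,\Omega_k$, with pairwise disjoint closures and union $\Omega$, such that $V=0$ on $\overline\Omega$ and $V>0$ on $\mathcal U\setminus\overline\Omega$ for some open set $\mathcal U\supset\overline\Omega$.
\end{itemize}
Put $d_j(x)=\dist(x,\Omega_j)$ and $d=\min_jd_j$. We fix $\rho>0$ such that the sets $\{d_j\le3\rho\}$ are pairwise disjoint and lie in $\mathcal U$. For a nonempty $\Gamma\subset\{1,\dots,k\}$ we write
$$
\Omega_j'=\{d_j<\rho\},\qquad \Omega_\Gamma=\bigcup_{j\in\Gamma}\Omega_j,\qquad \Omega'_\Gamma=\bigcup_{j\in\Gamma}\Omega'_j.
$$

\begin{definition}
We call $u\in H^1(\R^N)$ a solution of $(P_\lambda)$ if $u^2\log u^2\in L^1(\R^N)$ and the equation holds in the sense of distributions. A positive solution is of type $\Gamma$ if the set $\{u>1\}$ is contained in $\Omega'_\Gamma$ and meets $\Omega_j'$ for every $j\in\Gamma$.
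\end{definition}

A positive solution $u$ is continuous and tends to zero at infinity (see Section 3.1), so the operator $-\Delta+\lambda V-\log u^2-2$ has discrete spectrum in $L^2(\R^N)$. The \emph{Morse index} of $u$ is the number of negative eigenvalues of this operator, and $u$ is \emph{nondegenerate} if $0$ is not an eigenvalue.

The logarithmic nonlinearity was proposed in wave mechanics by Bia{\l}ynicki-Birula and Mycielski \cite{BM}. Deepening wells go back to Bartsch and Wang \cite{BW}, and Ding and Tanaka \cite{DT} showed that, for a power nonlinearity, $k$ wells give rise to at least $2^k-1$ positive solutions. Problem $(P_\lambda)$ was studied by Alves, de Morais Filho and Figueiredo \cite{AMF} under the condition
\begin{equation}\label{BW}
|\{x\in\R^N: V(x)\le M_0\}|<\infty\quad\mbox{for some }M_0>0.
\end{equation}
Our starting point is the theorem of Alves and Ji \cite{AJ}. Assuming that $\partial\Omega$ is smooth and $V^{-1}(0)=\overline\Omega$, they obtained, for each $\Gamma$ and large $\lambda$, a positive solution that converges along subsequences to a least energy solution in each $\Omega_j$, $j\in\Gamma$, and to zero elsewhere. Nodal, magnetic and Choquard versions followed in \cite{Ji}, \cite{WY} and \cite{TZ}. All these results bound the number of solutions from below. For nonlinearities of power type, Bartsch and Parnet \cite{BP} proved that a solution of the limit problem, if it is \emph{assumed} nondegenerate, continues to a locally unique solution for large $\lambda$. Their argument needs a $C^2$ functional, which $(P_\lambda)$ does not have.

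An upper bound requires knowing all the solutions of the limit problem
$$
-\Delta u=u\log u^2\ \mbox{ in }\D,\qquad u>0\ \mbox{ in }\D,\qquad u\in H^1_0(\D).
\eqno{(P_\D)}
$$
When $\D$ is bounded and convex, Gallo, Mosconi and Squassina \cite{GMS} constructed a log-concave solution. They left open whether the solution, or even the least energy solution, is unique, and whether theirs has least energy \cite[Section 1.3]{GMS}. The corresponding question for $-\Delta u=u^p$ is Dancer's conjecture. It has recently been settled for $N=2$ in \cite{CLPZZ,BCDT} and remains open for $N\ge3$. For the logarithm we obtain a complete answer.

\begin{theorem}\label{T1}
Let $N\ge1$ and let $\D\subset\R^N$ be a bounded convex domain. Then $(P_\D)$ has exactly one solution $\omega$. Moreover, $-\nabla^2\log\omega>\mathrm{Id}$ at every point of $\D$, and the form
$$
\Q_\D(\phi)=\int_\D\big(|\nabla\phi|^2-(\log\omega^2+2)\phi^2\big)dx
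$$
is continuous on $H^1_0(\D)$, negative at $\omega$, and positive at every $\phi\ne0$ with $\int_\D\phi\,\omega\,dx=0$.
\end{theorem}

If $\Omega_j$ is convex, $\omega_j$ will denote this solution for $\D=\Omega_j$, extended by zero. Part (i) of the next result contains the main theorem of \cite{AJ}, under weaker hypotheses.

\begin{theorem}\label{T2}
Assume $(V1)$ and $(V2)$. There are $\lambda^*,M^*>0$ such that, for every nonempty $\Gamma\subset\{1,\dots,k\}$ and $\lambda\ge\lambda^*$, problem $(P_\lambda)$ has a positive solution $u_{\lambda,\Gamma}\le M^*$ of type $\Gamma$ with the following properties.
\begin{itemize}
\item[(i)] Every sequence $\lambda_n\to\infty$ has a subsequence along which $u_{\lambda_n,\Gamma}$ converges in $H^1(\R^N)$. The limit vanishes outside $\Omega_\Gamma$ and is a least energy solution of $(P_{\Omega_j})$ in $\Omega_j$ for each $j\in\Gamma$.
\item[(ii)] Suppose that $\Omega_j$ is convex for each $j\in\Gamma$. Then $u_{\lambda,\Gamma}\to\sum_{j\in\Gamma}\omega_j$ in $H^1(\R^N)$ as $\lambda\to\infty$. Given $M\ge M^*$, for all large $\lambda$ the function $u_{\lambda,\Gamma}$ is the only positive solution of type $\Gamma$ bounded by $M$. It is nondegenerate and has Morse index $\#\Gamma$.
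\end{itemize}
\end{theorem}

To count all positive solutions we introduce three further conditions:
\begin{itemize}
\item[$(V3)$] $V^{-1}(0)=\overline\Omega$, and every $\Omega_j$ is convex.
\item[$(V4)$] There is $\kappa\ge1$ such that for each $x\in\R^N$ one can find $j$ with $V(y)\le\kappa V(x)$ whenever $d_j(y)\le d_j(x)$.
\item[$(V5)$] Either (a) $\liminf_{|x|\to\infty}V(x)/|x|^2>0$, or (b) there is $R>0$ such that
$$
V\big(x-2(x\cdot e-t)e\big)\le V(x)\quad\mbox{whenever } e\in\{\pm e_1,\dots,\pm e_N\}\mbox{ and } x\cdot e>t\ge R.
$$
\end{itemize}
Our main result is the following.

\begin{theorem}\label{T3}
Assume $(V1)$--$(V3)$.
\begin{itemize}
\item[(i)] If \eqref{BW} holds and $M\ge M^*$, then for all large $\lambda$ the functions $u_{\lambda,\Gamma}$ are the only positive solutions of $(P_\lambda)$ bounded by $M$.
\item[(ii)] If $(V4)$ and $(V5)$ hold, then for all large $\lambda$ problem $(P_\lambda)$ has exactly $2^k-1$ positive solutions. All are nondegenerate, and $\binom km$ of them have Morse index $m$, for $m=1,\dots,k$.
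\end{itemize}
\end{theorem}

\begin{corollary}\label{C1}
Let $\Omega_1,\dots,\Omega_k$ be bounded convex domains with disjoint closures, and let $V$ be continuous. Suppose that one of the following holds:
\begin{itemize}
\item[(a)] $c\,d^{\,m}\le V\le C\,d^{\,m}$ for some $m\ge2$ and $c,C>0$;
\item[(b)] $V=\Theta(d)$, where $\Theta$ is nondecreasing and $\Theta(0)=0<\Theta(s)$ for $s>0$.
\end{itemize}
Then $(P_\lambda)$ has exactly $2^k-1$ positive solutions for all large $\lambda$.
\end{corollary}

Indeed, $(V4)$ holds with $\Omega_j$ a well nearest to $x$, and each case gives the corresponding alternative in $(V5)$. In Section 6 we show that there can be infinitely many positive solutions if either convexity or $(V5)$ is dropped. We do not claim that $(V4)$ and $(V5)$ are the weakest possible conditions.

Let us describe the main ideas. We first show that the solution $\omega$ of \cite{GMS} is strictly more log-concave than the Gaussian. Thus the measure $\omega^2dx$ satisfies the curvature condition of Bakry and \'Emery \cite{BE} with just the constant that the equation requires. Nondegeneracy then follows from an inequality of Brascamp and Lieb \cite{BL}. Uniqueness follows from a Bochner identity for $\log(v/\omega)$, where $v$ is any other solution. This way of obtaining rigidity from curvature is classical on closed manifolds (see \cite{BE,Ro}). Here the weight is itself a solution, and it degenerates on a boundary that may have corners. For existence we combine the penalization of del Pino and Felmer \cite{DF}, also used in \cite{AJ,DT}, with a minimization of Nehari type. Finally, $(V4)$ and $(V5)$ give a bound for all positive solutions that does not depend on $\lambda$.

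Section 2 contains the proof of Theorem \ref{T1} and Section 3 treats an auxiliary problem. Theorems \ref{T2} and \ref{T3} are proved in Sections 4 and 5.

\medskip
\noindent\textbf{Notation:}
\begin{itemize}
\item $B_r(x)$ is the open ball with center $x$ and radius $r$, and $(u)_B$ is the mean of $u$ over $B$.
\item $|\cdot|_p$ and $\|\cdot\|$ are the norms of $L^p$ and $H^1$, and $\|u\|_\lambda^2=\|u\|^2+\lambda\int Vu^2$. Functions in $H^1_0$ of a domain are extended by zero.
\item An integral with no domain is taken over $\D$ in Section 2 and over $\R^N$ elsewhere.
\item $\nabla^2$ is the Hessian, $f(s)=s\log s^2$, and $c,C$ are positive constants that may change from line to line. Note that $f$ is decreasing on $[0,1/e]$.
\end{itemize}

\section{The limit problem on a convex domain}

Throughout this section $\D$ is a bounded convex domain of diameter $\ell$.

\begin{lemma}\label{basic}
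Every solution $v$ of $(P_\D)$ is smooth in $\D$, tends to zero at $\partial\D$, and satisfies
$$
v+|\nabla v|+|\Delta v|\le C,\qquad \int_{\{v<\eps\}}|\nabla v|^2\le C\eps\quad\mbox{for all }\eps>0.
$$
\end{lemma}

\begin{proof}
Since $f$ has subcritical growth, $v$ is bounded, and hence so is $\Delta v$. Positivity gives smoothness. If $t(x)$ is the distance to a supporting hyperplane of $\D$, the maximum principle gives $v\le Ct(\ell-t)$. Hence $v\le C\dist(\cdot,\partial\D)$, and the interior gradient estimate bounds $\nabla v$. The last inequality follows by testing the equation with $\min\{v,\eps\}$.
\end{proof}

\subsection{Strong log-concavity}

We use the following result \cite[Theorem 1.1]{GMS}: \emph{if $\D$ is bounded and convex, then $(P_\D)$ has a solution $\omega$ such that $\nabla^2\log\omega$ is negative definite at every point of $\D$.} Fix such a solution and put
$$
w=-\log\omega,\qquad L=\Delta-2\nabla w\cdot\nabla.
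$$
Then $w\to+\infty$ at $\partial\D$ and $\Delta w=|\nabla w|^2-2w$. Differentiating this equation twice in the direction of a unit vector $e$, we find
\begin{equation}\label{Lw}
Lw=-|\nabla w|^2-2w,\qquad Lw_{ee}=2|\nabla^2w\,e|^2-2w_{ee}.
\end{equation}
Since $\int\omega^2\log\omega^2=\int|\nabla\omega|^2>0$, we have $\min w<0$. By convexity,
\begin{equation}\label{grad}
w\le w-\min w\le\ell\,|\nabla w|\quad\mbox{in }\D.
\end{equation}

\begin{proposition}\label{hess}
The matrix $B=\nabla^2w-\mathrm{Id}$ is positive definite at every point of $\D$.
\end{proposition}

\begin{proof}
Let $\mu(x)>0$ be the least eigenvalue of $\nabla^2w(x)$, and suppose that $\mu_*=\inf_\D\mu<1$. For $\eps>0$ the function $(x,e)\mapsto w_{ee}(x)+\eps w(x)$ attains its minimum over $\D\times S^{N-1}$ at some $(x_\eps,e_\eps)$. Then $e_\eps$ is an eigenvector for $\mu_\eps=\mu(x_\eps)$. Also $\mu_\eps\le\mu(y)+\eps(w(y)-\min w)$ for every $y\in\D$, so $\mu_\eps\to\mu_*$ as $\eps\to0$. Applying $L$ at the minimum point and using \eqref{Lw}, we get
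$$
\mu_\eps(1-\mu_\eps)\le-\eps\, w(x_\eps).
$$
For small $\eps$ the left side is positive, so $x_\eps$ lies in the compact set $\{w\le0\}$. Hence $\mu_*>0$. Letting $\eps\to0$ gives $\mu_*(1-\mu_*)\le0$, a contradiction. Thus $B\ge0$.

Now fix $e$ and let $b=Be\cdot e=w_{ee}-1\ge0$. By \eqref{Lw},
$$
Lb=2b+2|Be|^2\le2(1+\operatorname{tr}B)\,b.
$$
By the strong maximum principle, either $b>0$ in $\D$ or $b\equiv0$. In the second case $w$ is a quadratic polynomial on each chord parallel to $e$. This is impossible, because $w\to+\infty$ at the ends of the chord.
\end{proof}

\subsection{The linearized equation}

The Brascamp--Lieb inequality (\cite[Theorem 4.1]{BL}; see \cite[Section 2]{BoL} for convex open sets) reads as follows. \emph{If $\nu=e^{-W}dx$ is a probability measure on $\D$, with $W\in C^2(\D)$ and $\nabla^2W>0$, then for $h\in C_0^\infty(\D)$}
$$
\int h^2d\nu-\Big(\int h\,d\nu\Big)^2\le\int(\nabla^2W)^{-1}\nabla h\cdot\nabla h\,d\nu.
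$$

\begin{proposition}\label{nondeg}
The form $\Q_\D$ has the properties stated in Theorem \ref{T1}.
\end{proposition}

\begin{proof}
Let $\phi\in C_0^\infty(\D)$. Multiplying $\Delta w=|\nabla w|^2-2w$ by $\phi^2$ gives
\begin{equation}\label{ric}
\int\phi^2|\nabla w|^2=2\int w\phi^2-2\int\phi\nabla\phi\cdot\nabla w.
\end{equation}
By \eqref{grad} and the Cauchy--Schwarz inequality, $|\phi\nabla w|_2\le2\ell|\phi|_2+2|\nabla\phi|_2$, and then also $|w\phi|_2\le C\|\phi\|$. So $\Q_\D$ and the map $\phi\mapsto Y=\nabla\phi+\phi\nabla w\in L^2$ are continuous on $H^1_0(\D)$. Identity \eqref{ric} says that
$$
\Q_\D(\phi)=\int|Y|^2-2\int\phi^2.
$$
Apply the Brascamp--Lieb inequality with $\nu=\omega^2dx/|\omega|_2^2$ and $h=\phi/\omega$. Since $\omega\nabla h=Y$, we obtain
$$
2\int\phi^2-\frac{2}{|\omega|_2^{2}}\Big(\int\phi\,\omega\Big)^2\le\int(\nabla^2w)^{-1}Y\cdot Y.
$$
The last two formulas extend to $H^1_0(\D)$ by density. If $\phi\ne0$ and $\int\phi\,\omega=0$, then $Y\not\equiv0$, and by Proposition \ref{hess} the right side is strictly less than $\int|Y|^2$. Hence $\Q_\D(\phi)>0$. Finally, $\Q_\D(\omega)=-2|\omega|_2^2<0$.
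\end{proof}

\subsection{Uniqueness}

For every smooth function $\theta$, a direct computation shows that $y=\omega e^\theta$ satisfies
\begin{equation}\label{quot}
\Delta y+f(y)=y\,\big(L\theta+|\nabla\theta|^2+2\theta\big).
\end{equation}
Let $v$ be any solution of $(P_\D)$ and put $g=\log(v/\omega)$, so that
\begin{equation}\label{eqg}
Lg+|\nabla g|^2+2g=0\quad\mbox{in }\D.
\end{equation}
The next two lemmas take the place of boundary regularity. We fix a smooth nondecreasing function $\eta$ with $\eta=0$ on $(-\infty,1]$ and $\eta=1$ on $[2,\infty)$.

\begin{lemma}\label{above}
The function $g$ is bounded above.
\end{lemma}

\begin{proof}
Take $T>0$ so large that $v\le1/e$ on $\{w\ge T\}$ and $T\ge12\ell^2$. On $\{w\ge T\}$ set
$$
\theta=\frac{T^2}{8\ell^2}-\frac{T^2}{2w},\qquad y=\omega e^\theta.
$$
As a function of $w$, $\theta$ is concave, with $0<\theta'=T^2/(2w^2)\le1/2$. By \eqref{Lw} and \eqref{grad},
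$$
L\theta+|\nabla\theta|^2\le-\frac{\theta'}2|\nabla w|^2\le-\frac{T^2}{4\ell^2}\le-2\theta.
$$
Thus $-\Delta y\ge f(y)$ by \eqref{quot}. On $\{w=T\}$ we have $\log y=T^2/(8\ell^2)-3T/2\ge0$, so $y>v$ there. Both $y$ and $v$ tend to zero at $\partial\D$. On the open set $\{w>T,\ v>y\}$ we have $\Delta(v-y)\ge f(y)-f(v)>0$, and $v-y$ vanishes on its boundary. This set is therefore empty, and $g\le T^2/(8\ell^2)$ on $\{w\ge T\}$. The set $\{w\le T\}$ is compact, so the lemma follows.
\end{proof}

\begin{lemma}\label{weighted}
We have $\int v|\nabla g|^2<\infty$.
\end{lemma}

\begin{proof}
Using $\nabla v=v(\nabla g-\nabla w)$ and \eqref{eqg}, we find
$$
\Delta(vg)=v|\nabla g|^2-vg\,(2g-2w+2).
$$
Since $v=\omega e^g$ and $g$ is bounded above, $|vg|\le C\omega$, and the last term is bounded in absolute value by $C\omega(1+|w|)\le C$. Multiply by $\eta(\omega/\eps)\in C_0^\infty(\D)$ and integrate by parts twice. Lemma \ref{basic} gives
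$$
\int\eta(\omega/\eps)\,v|\nabla g|^2\le C+C\int\omega\,|\Delta\,\eta(\omega/\eps)|
\le C+C\int_{\{\omega<2\eps\}}\Big(\frac{|\nabla\omega|^2}{\eps}+|\Delta\omega|\Big)\le C.
$$
It remains to let $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
In view of Propositions \ref{hess} and \ref{nondeg}, we only have to show that $g\equiv0$. Let $X=\nabla g$ and
$$
L_v=\Delta+2(\nabla g-\nabla w)\cdot\nabla=v^{-2}\dv(v^2\nabla\,\cdot\,).
$$
Differentiating \eqref{eqg} gives $L_vX=2BX$, where $L_v$ acts on each component. The function $h=(1+|X|^2)^{1/2}$ is a convex function of $X$, so
$$
L_vh\ge\frac{X\cdot L_vX}{h}=\frac{2BX\cdot X}{h}\ge0.
$$
Let $A_\eps=\{\eps<v<2\eps\}$. The function $\dv(v^2\nabla\eta(v/\eps))$ vanishes outside $A_\eps$. On $A_\eps$ its absolute value is at most $C(|\nabla v|^2+v|\Delta v|)\le C(|\nabla v|+v)$, by Lemma \ref{basic}. Therefore
\begin{align*}
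2\int\eta(v/\eps)\,v^2\,\frac{BX\cdot X}{h}
&\le\int h\,\dv\big(v^2\nabla\eta(v/\eps)\big)\\
&\le C\Big(\int_{A_\eps}vh^2\Big)^{1/2}\Big(\int_{A_\eps}\frac{|\nabla v|^2}{v}+v\Big)^{1/2}.
\end{align*}
As $\eps\to0$, the last factor stays bounded by Lemma \ref{basic}, and $\int_{A_\eps}vh^2\to0$ by Lemma \ref{weighted}. Hence $BX\cdot X\equiv0$, and $X\equiv0$ by Proposition \ref{hess}. So $g$ is constant, and \eqref{eqg} forces $g=0$.
\end{proof}

\section{An auxiliary problem}

In this section only $(V1)$ and $(V2)$ are assumed, and $\Gamma$ is fixed.

\subsection{Local estimates}

Let $\beta$ be the odd continuous function with $\beta(s)=s\max\{2,-\log s^2\}$ for $s>0$. It is nondecreasing, $\beta\geq-f$ on $[0,\infty)$, and $\beta=-f$ on $[0,1/e]$. We shall use three standard facts.

\medskip\noindent
(A) \emph{If $0\le u\in H^1(B_{2r}(x))$ satisfies $-\Delta u\le u(\log u^2)^+$ and $|u|_{L^2(B_{2r}(x))}\le K$, then}
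$$
\sup_{B_r(x)}u\le C(N,r,K)\,|u|_{L^2(B_{2r}(x))}.
$$
This is the local bound for subsolutions \cite[Theorem 4.1]{HL}. The coefficient $(\log u^2)^+$ is bounded in $L^{N+1}$, because $((\log s^2)^+)^{N+1}\le Cs^2$.

\medskip\noindent
(B) \emph{If $u\geq0$ is continuous in a domain, $\Delta u\in L^1_{\rm loc}$ and $\Delta u\le Ku+\beta(u)$, then $u>0$ or $u\equiv0$.} This is V\'azquez's maximum principle \cite[Theorem 1]{Va}. It applies because $\int_0^1(Ks^2+s\beta(s))^{-1/2}ds=\infty$.

\medskip\noindent
(C) \emph{If $W$ is continuous and bounded below and $\phi\in H^1(\R^N)$ solves $-\Delta\phi+W\phi=0$, then for $\xi\in C_0^\infty(\R^N)$}
$$
\int|\nabla(\xi\phi)|^2+W\xi^2\phi^2=\int|\nabla\xi|^2\phi^2,\qquad\mbox{\emph{and}}\qquad\int|\nabla\phi|^2+W\phi^2=0.
$$
One tests with $\xi^2\phi$ and then lets $\xi\uparrow1$.

\medskip
By (A) and elliptic regularity, a positive solution $u$ of $(P_\lambda)$ belongs to $W^{2,p}_{\rm loc}$ for all $p<\infty$ and tends to zero at infinity. Taking $W=\lambda V-\log u^2$ in (C), we see that $\int u^2\log u^2>0$, so $|u|_\infty>1$. We also see that, if $u\le M$, then
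\begin{equation}\label{cacc}
\int_{B_r(x)}\big(|\nabla u|^2+\lambda Vu^2\big)\le C(N,r,M)\quad\mbox{for all }x\in\R^N.
\end{equation}

Next fix $q>2$ with $H^1(\R^N)\subset L^q(\R^N)$, and let $p=3-2/q$. From $s^2\log s^2\le C|s|^p$ and H\"older's inequality we obtain, for every measurable set $A$ and $u\in H^1(\R^N)$,
\begin{equation}\label{GN}
\int_Au^2\log u^2\le C(K)\,\|u\|\qquad\mbox{if }\int_Au^2\le K.
\end{equation}

On $H^1_0(\Omega_j)$ define
$$
E_j(v)=\int\big(|\nabla v|^2-v^2\log v^2\big),\qquad I_j(v)=\frac12E_j(v)+\frac12|v|_2^2,\qquad c_j=\frac12\exp\Big(\inf_{|v|_2=1}E_j(v)\Big).
$$
Thus $I_j$ is the energy functional of $(P_{\Omega_j})$.

\begin{lemma}\label{least}
The minimum of $I_j$ on $\{|v|_2^2=2c_j\}$ equals $c_j$ and is attained at a nonnegative function. Every nonnegative minimizer solves $(P_{\Omega_j})$ and has least energy among the nontrivial critical points of $I_j$.
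\end{lemma}

\begin{proof}
By \eqref{GN} and Rellich's theorem, the infimum defining $c_j$ is finite and attained, and we may replace a minimizer by its absolute value. Scaling gives the sharp inequality $E_j(v)\ge|v|_2^2\log(2c_j/|v|_2^2)$, which proves the first claim. A minimizer has $E_j(v)=0$, so its Lagrange multiplier vanishes. If it is nonnegative, it is positive by (B). Any nontrivial critical point has $E_j(v)=0$, hence $|v|_2^2\ge2c_j$ and $I_j(v)\ge c_j$.
\end{proof}

\subsection{The penalized functional and its minimax level}

Let $G(s)=\int_0^s\beta$. Since $\beta(s)/s\geq2$ is nonincreasing for $s>0$,
\begin{equation}\label{G}
G(s)\ge s^2,\qquad 0\le s\beta(s)\le2G(s),\qquad G(ts)\le\max\{1,t^2\}\,G(s).
\end{equation}
For $u\in H^1(\R^N)$ set $\Phi_\lambda(u)=\sum_{j\in\Gamma}I_{\lambda,j}(u)+\OO_\lambda(u)$, where
\begin{align*}
I_{\lambda,j}(u)&=\frac12\int_{\Omega_j'}\big(|\nabla u|^2+(\lambda V+1)u^2-u^2\log u^2\big),\\
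\OO_\lambda(u)&=\int_{\R^N\setminus\Omega_\Gamma'}\Big(\frac12|\nabla u|^2+\frac\lambda2Vu^2+G(u)\Big)\in[0,\infty].
\end{align*}
The associated equation is
$$
-\Delta u+\lambda Vu=\mathbf 1_{\Omega'_\Gamma}\,f(u)-\mathbf 1_{\R^N\setminus\Omega'_\Gamma}\,\beta(u)\quad\mbox{in }\R^N.
\eqno{(M_\lambda)}
$$
Choose $\chi_j\in C_0^\infty(\{d_j<2\rho\})$ with $0\le\chi_j\le1$ and $\chi_j=1$ on $\Omega'_j$. For $t\in\R^\Gamma$ let $T_tu=u\exp\big(\sum_{j\in\Gamma}t_j\chi_j\big)$. Put $\mathcal C=[-\frac14,\frac14]^\Gamma$ and
$$
S=\Big\{u\in H^1(\R^N):\int_{\Omega_j'}u^2=2c_j\mbox{ for all }j\in\Gamma\Big\},\qquad
\Psi_\lambda(u)=\sup_{t\in\mathcal C}\Phi_\lambda(T_tu).
$$
If $u\in S$ and $\OO_\lambda(u)<\infty$, then
\begin{equation}\label{split}
\Phi_\lambda(T_tu)=\sum_{j\in\Gamma}\Big[e^{2t_j}\big(I_{\lambda,j}(u)-2c_jt_j\big)+r_j(t_j)\Big]+\OO_\lambda(u),
\end{equation}
where $r_j(0)=0$ and, up to an additive constant,
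$$
r_j(\tau)=\int_{\{\rho\le d_j<2\rho\}}\Big(\frac12e^{2\tau\chi_j}\big(|\nabla u+\tau u\nabla\chi_j|^2+\lambda Vu^2\big)+G(e^{\tau\chi_j}u)\Big).
$$
The function $P(s)=s\beta(s)$ is locally Lipschitz, and $|sP'(s)|\le2P(s)$ a.e. Together with \eqref{G}, this shows that
\begin{equation}\label{rj}
\|r_j\|_{C^{1,1}([-1/4,1/4])}\le C\,\OO_\lambda(u),
\end{equation}
with $C$ independent of $\lambda$ and $u$.

\begin{lemma}\label{min}
For each $\lambda>0$, $\Psi_\lambda$ has a minimizer $z_\lambda\ge0$ on $S$. As $\lambda\to\infty$,
$$
I_{\lambda,j}(z_\lambda)\to c_j\quad(j\in\Gamma),\qquad\OO_\lambda(z_\lambda)\to0,
$$
and the family $(z_\lambda)$ has the property described in Theorem \ref{T2}(i).
\end{lemma}

\begin{proof}
By \eqref{GN} and \eqref{G}, $\Psi_\lambda(u)\ge\Phi_\lambda(u)\ge\frac12\|u\|_\lambda^2-C\|u\|$ on $S$. The sum of the minimizers given by Lemma \ref{least} lies in $S$. Since $e^{2\tau}(1-2\tau)\le1$, formula \eqref{split} gives $\inf_S\Psi_\lambda\le c_\Gamma:=\sum_{j\in\Gamma}c_j$. By Rellich's theorem and Fatou's lemma, $S$ is weakly sequentially closed and each $\Phi_\lambda\circ T_t$ is weakly sequentially lower semicontinuous. So is their supremum $\Psi_\lambda$. Hence there is a minimizer, which we replace by its absolute value, and $\|z_\lambda\|_\lambda\le C$.

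Let $\lambda_n\to\infty$. Along a subsequence $z_{\lambda_n}\rightharpoonup u$ in $H^1(\R^N)$, and $u=0$ a.e. on each set $\{0<d_j\le3\rho\}$. As $\partial\Omega_j$ is Lipschitz, $u_j=u|_{\Omega_j}\in H^1_0(\Omega_j)$. For $j\in\Gamma$ we have $|u_j|_2^2=2c_j$, and thus
$$
\liminf_{n\to\infty}I_{\lambda_n,j}(z_{\lambda_n})\ge I_j(u_j)\ge c_j.
$$
Since $\Phi_{\lambda_n}(z_{\lambda_n})\le c_\Gamma$, it follows that $I_{\lambda_n,j}(z_{\lambda_n})\to c_j=I_j(u_j)$ and $\OO_{\lambda_n}(z_{\lambda_n})\to0$. Consequently $u=0$ outside $\Omega_\Gamma$ and $\limsup\|z_{\lambda_n}\|\le\|u\|$, so the convergence is strong. Lemma \ref{least} identifies $u_j$. As the sequence $(\lambda_n)$ was arbitrary, the proof is complete.
\end{proof}

\subsection{A solution of the auxiliary problem}

The function $c_je^{2\tau}(1-2\tau)$ has negative second derivative on $[-\frac14,\frac14]$ and is maximal at $\tau=0$. By \eqref{split}, \eqref{rj} and Lemma \ref{min}, for large $\lambda$ the function $t\mapsto\Phi_\lambda(T_tz_\lambda)$ is strictly concave on $\mathcal C$, and its unique maximum point $t_\lambda$ tends to $0$ as $\lambda\to\infty$. We define
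$$
u_{\lambda,\Gamma}=T_{t_\lambda}z_\lambda.
$$

\begin{proposition}\label{crit}
For large $\lambda$, the function $u=u_{\lambda,\Gamma}$ solves $(M_\lambda)$.
\end{proposition}

\begin{proof}
Take $\lambda$ so large that $t_\lambda$ is interior to $\mathcal C$. Given $\varphi\in C_0^\infty(\R^N)$, let
$$
F(t,\eps)=\Phi_\lambda\big(T_t(u+\eps\varphi)\big).
$$
All the functions $T_t(u+\eps\varphi)$ agree with $u$ outside a fixed ball, so $F$ is finite and of class $C^1$. For small $|\eps|$ there is a unique $s_\eps\in\R^\Gamma$ with $T_{-s_\eps}(u+\eps\varphi)\in S$, and $s_\eps\to t_\lambda$ as $\eps\to0$. By the minimality of $z_\lambda$,
$$
F(0,0)=\Psi_\lambda(z_\lambda)\le\Psi_\lambda\big(T_{-s_\eps}(u+\eps\varphi)\big)=F(\tau_\eps,\eps)
\quad\mbox{for some }\tau_\eps\in\mathcal C-s_\eps.
$$
Any limit point $\tau$ of $(\tau_\eps)$ satisfies $\tau+t_\lambda\in\mathcal C$ and $F(\tau,0)\ge F(0,0)$. The uniqueness of $t_\lambda$ gives $\tau=0$. So for small $|\eps|$ we have $\tau_\eps+t_\lambda\in\mathcal C$, whence $F(\tau_\eps,0)\le F(0,0)$. Therefore
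$$
0\le F(\tau_\eps,\eps)-F(\tau_\eps,0)=\eps\big(\partial_\eps F(0,0)+o(1)\big).
$$
Since $\eps$ may have either sign, $\partial_\eps F(0,0)=0$. This is the weak form of $(M_\lambda)$.
\end{proof}

\section{Proof of Theorem \ref{T2}}

\begin{proof}[Proof of existence and of (i)]
Since $t_\lambda\to0$, property (i) passes from $z_\lambda$ to $u_{\lambda,\Gamma}$. In particular, $u_{\lambda,\Gamma}$ is bounded in $L^2(\R^N)$ and tends to zero in $L^2(\R^N\setminus\Omega_\Gamma)$. Estimate (A), with $r=\rho/2$, applies to nonnegative solutions of $(M_\lambda)$. It shows that $u_{\lambda,\Gamma}\le M^*$ and that $u_{\lambda,\Gamma}\to0$ uniformly outside $\Omega'_\Gamma$.

For large $\lambda$ we thus have $u_{\lambda,\Gamma}\le1/e$ outside $\Omega'_\Gamma$, and $(M_\lambda)$ reduces to the original equation. The integrability of $u_{\lambda,\Gamma}^2\log u_{\lambda,\Gamma}^2$ follows from \eqref{G} and the finiteness of $\OO_\lambda(u_{\lambda,\Gamma})$. Positivity follows from (B). Every solution of $(P_{\Omega_j})$ exceeds $1$ on a set of positive measure, so (i) implies that $u_{\lambda,\Gamma}$ is of type $\Gamma$ for large $\lambda$. As there are finitely many sets $\Gamma$, the constants can be chosen independently of $\Gamma$.
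\end{proof}

In the rest of this section $\Omega_j$ is convex for $j\in\Gamma$, and $\lambda_n\to\infty$.

\begin{lemma}\label{conv}
Let $u_n\le M$ be positive solutions of $(P_{\lambda_n})$ of type $\Gamma$. Then $u_n\to0$ uniformly outside $\Omega'_\Gamma$, and $u_n\to\omega_j$ locally uniformly in $\Omega_j$ for $j\in\Gamma$.
\end{lemma}

\begin{proof}
It is enough to argue along subsequences. By \eqref{cacc} we may assume that $u_n\to u$ weakly in $H^1_{\rm loc}$ and strongly in $L^2_{\rm loc}$, with $u=0$ a.e. on each set $\{0<d_j\le3\rho\}$. By (A), $u_n\to0$ uniformly on $\partial\Omega'_\Gamma$. Outside $\overline{\Omega'_\Gamma}$ we have $u_n\le1$, so $u_n$ is subharmonic there. It also tends to zero at infinity, and the maximum principle gives the first claim.

Let $j\in\Gamma$. Interior estimates give locally uniform convergence in $\Omega_j$, and $u|_{\Omega_j}\in H^1_0(\Omega_j)$ is a nonnegative solution of $-\Delta u=f(u)$. Since $u_n>1$ somewhere in $\Omega_j'$, (A) gives $\int_{\{d_j<2\rho\}}u_n^2\ge c>0$. Hence $u\not\equiv0$ in $\Omega_j$. By (B) and Theorem \ref{T1}, $u=\omega_j$ in $\Omega_j$.
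\end{proof}

\begin{lemma}\label{spec}
Let $q_n$ be continuous functions on $\R^N$ and let $K>0$. Suppose that $q_n\le K$ in $\R^N$, that $q_n\le-1$ outside $\Omega'_\Gamma$, and that $q_n\to\log\omega_j^2+2$ locally uniformly in $\Omega_j$ for $j\in\Gamma$. Put
$$
\Q_n(\phi)=\int\big(|\nabla\phi|^2+(\lambda_nV-q_n)\phi^2\big),\qquad\phi\in H^1(\R^N).
$$
For large $n$, the maximal dimension of a subspace on which $\Q_n$ is negative definite is $\#\Gamma$, and the equation $-\Delta\phi+(\lambda_nV-q_n)\phi=0$ has no nonzero solution in $H^1(\R^N)$.
\end{lemma}

\begin{proof}
By Theorem \ref{T1} and density, there are $\psi_j\in C_0^\infty(\Omega_j)$, $j\in\Gamma$, with $\Q_{\Omega_j}(\psi_j)<0$. Necessarily $\int\psi_j\omega_j\ne0$. For large $n$, $\Q_n$ is negative definite on the span $Z$ of these functions.

We claim that, for large $n$, $\Q_n$ is positive on $H\setminus\{0\}$, where
$$
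H=\Big\{\phi\in H^1(\R^N):\int\phi\,\omega_j=0\mbox{ for all }j\in\Gamma\Big\}.
$$
Otherwise, along a subsequence there are $\phi_n\in H$ with $|\phi_n|_2=1$ and $\Q_n(\phi_n)\le0$. Then
$$
1\le\|\phi_n\|_{\lambda_n}^2\le(K+1)\int_{\Omega'_\Gamma}\phi_n^2\le K+1.
$$
Passing to a further subsequence, $\phi_n\to\phi\in H$ weakly in $H^1$, strongly in $L^2_{\rm loc}$ and a.e. The limit vanishes on $\Omega'_\Gamma\setminus\Omega_\Gamma$ but not identically on $\Omega_\Gamma$, and $\phi|_{\Omega_j}\in H^1_0(\Omega_j)$. Now
$$
0\ge\Q_n(\phi_n)\ge\sum_{j\in\Gamma}\int_{\Omega_j}\big(|\nabla\phi_n|^2+(K-q_n)\phi_n^2\big)-K\int_{\Omega'_\Gamma}\phi_n^2.
$$
Fatou's lemma gives $\sum_{j\in\Gamma}\Q_{\Omega_j}(\phi|_{\Omega_j})\le0$, contradicting Theorem \ref{T1}. This proves the claim. Since $H$ has codimension $\#\Gamma$, the first assertion follows.

Finally, let $\phi$ solve the equation. By (C), $\Q_n(\phi+\psi)=\Q_n(\psi)$ for every $\psi\in Z$. Choose $\psi\in Z$ with $\phi+\psi\in H$. The left side is then nonnegative and the right side is nonpositive, so both vanish. Hence $\phi+\psi=0$ and $\psi=0$.
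\end{proof}

\begin{proof}[Proof of (ii)]
The convergence of the whole family follows from (i) and Theorem \ref{T1}. Let $u_n=u_{\lambda_n,\Gamma}$, and let $v_n\le M$ be any positive solution of $(P_{\lambda_n})$ of type $\Gamma$. Then $\phi=u_n-v_n$ solves $-\Delta\phi+(\lambda_nV-q_n)\phi=0$ with
$$
q_n=\int_0^1\Big(2+\log\big(su_n+(1-s)v_n\big)^2\Big)ds.
$$
By Lemma \ref{conv}, these functions satisfy the hypotheses of Lemma \ref{spec} for large $n$. So $u_n=v_n$ for large $n$. The same lemma with $q_n=2+\log u_n^2$ gives the nondegeneracy and the Morse index. Since $(\lambda_n)$ was arbitrary, (ii) follows.
\end{proof}

\section{Proof of Theorem \ref{T3}}

\subsection{The $L^\infty$-bound for all positive solutions}

\begin{proposition}\label{apriori}
Assume $(V1)$--$(V4)$. There is $C>0$ such that, for every $\lambda>0$, every positive solution $u$ of $(P_\lambda)$ and every global maximum point $x_0$ of $u$,
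$$
\lambda V(x_0)\le\log|u|_\infty^2\le C(1+|x_0|)^2.
$$
\end{proposition}

\begin{proof}
Write $M=u(x_0)>1$ and $\mu=(\log M^2)^{1/2}$. If $\lambda V(x_0)>\mu^2$, then $\Delta u>0$ near $x_0$, which is impossible. This proves the first inequality. For the second, we carry the large value of $u$ from $x_0$ into a well.

Let $j$ be given by $(V4)$ for $x_0$, and put $s=d_j(x_0)$. The set $K=\{d_j\le s\}$ is convex and contains $x_0$, and $\lambda V\le\kappa\mu^2$ on $K$. Fix a ball $B_{2r}(p)\subset\Omega_j$, depending only on $j$, and let $\gamma=\operatorname{diam}\Omega_j/(2r)\geq1$. Then
$$
B_{2r+s}(p)\subset K,\qquad|x_0-p|\le\gamma(2r+s).
$$
Put $\eps=(5\gamma)^{-(N+2)/2}$ and $\sigma=\eps/\mu$. We may assume that $\mu\ge1$ and $4\sigma\le r$, since otherwise $\mu\le C$. By convexity, the point
$$
z_0=x_0+\frac{4\sigma}{2r+s}(p-x_0)
$$
satisfies $B_{4\sigma}(z_0)\subset K$. Moreover $B_\sigma(z_0)\subset B_{5\gamma\sigma}(x_0)$.

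\emph{Step 1.} Since $-\Delta u\le M\mu^2$ in $\R^N$, the function $M-u-M\mu^2|x-x_0|^2/(2N)$ is superharmonic. It vanishes at $x_0$, so the mean value inequality gives
$$
(M-u)_{B_\sigma(z_0)}\le(5\gamma)^N(M-u)_{B_{5\gamma\sigma}(x_0)}\le\frac{(5\gamma)^{N+2}\eps^2}{2N}M\le\frac M2.
$$

\emph{Step 2.} Since $f\ge-1$ on $[0,\infty)$, the function $U=u+1$ satisfies $\Delta U\le\kappa\mu^2U$ in the interior of $K$. The number $\kappa\mu^2\sigma^2=\kappa\eps^2$ does not depend on $u$ or $\lambda$. After rescaling, the weak Harnack inequality \cite[Theorem 8.18]{GT} gives a constant $C_1>1$ such that
$$
(U)_{B_\sigma(z')}\le2^N(U)_{B_{2\sigma}(z)}\le C_1\inf_{B_\sigma(z)}U
\qquad\mbox{if }B_{4\sigma}(z)\subset K\mbox{ and }|z-z'|\le\sigma.
$$
Let $y\in B_r(p)$. By convexity, $B_{4\sigma}(z)\subset K$ for every $z$ on the segment from $z_0$ to $y$. This segment can be traversed in at most $C\mu(1+s)$ steps of length at most $\sigma$. Together with Step 1, this yields
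$$
U(y)\ge\frac M2\,e^{-C\mu(1+s)}\qquad\mbox{for all }y\in B_r(p).
$$

\emph{Step 3.} In $B_r(p)$ we have $-\Delta u=u\log u^2$. Multiplying by the first Dirichlet eigenfunction of this ball, we see that $\inf_{B_r(p)}\log u^2$ does not exceed the first eigenvalue. Hence $\inf_{B_r(p)}U\le C$. Step 2 now gives $\mu^2/2=\log M\le C\mu(1+s)$, so $\mu\le C(1+s)\le C(1+|x_0|)$.
\end{proof}

The next lemma uses the moving plane method of \cite{GNN}.

\begin{lemma}\label{planes}
Assume $(V1)$--$(V3)$ and $(V5)${\rm(b)}, and enlarge $R$ so that $\overline\Omega\subset(-R,R)^N$. Then every positive solution $u$ of $(P_\lambda)$ attains its maximum in $[-R,R]^N$.
\end{lemma}

\begin{proof}
It suffices to prove that $u$ is nonincreasing in $x_1$ on $\{x_1\ge R\}$, the directions $\pm e_i$ being all alike. For $t\ge R$ let $\Sigma_t=\{x_1>t\}$, let $x^t$ be the reflection of $x$ in $\partial\Sigma_t$, and put $\zeta_t(x)=u(x^t)-u(x)$. In $\Sigma_t$,
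\begin{equation}\label{mp}
-\Delta\zeta_t+\lambda V\zeta_t-\big(f(u(x^t))-f(u(x))\big)=\lambda\big(V(x)-V(x^t)\big)u(x^t)\ge0.
\end{equation}
Let $A$ be the compact set $\{u\ge1/e\}$. If $\zeta_t\ge0$ on $A\cap\Sigma_t$, then $\zeta_t\ge0$ on $\Sigma_t$. Indeed, on $\{x\in\Sigma_t:\zeta_t<0\}$ we have $u(x^t)<u(x)<1/e$, so $\zeta_t$ is superharmonic there. It vanishes on the boundary of this set and at infinity, so the set is empty.

In particular, $\zeta_t\ge0$ for large $t$. Let
$$
t_0=\inf\{t\ge R:\zeta_\tau\ge0\mbox{ in }\Sigma_\tau\mbox{ for all }\tau\ge t\},
$$
and suppose that $t_0>R$. If $\zeta_{t_0}\equiv0$, then \eqref{mp} shows that $V$ vanishes on the reflection of $\Omega$, contrary to $(V3)$. Since $f$ is locally Lipschitz on $(0,\infty)$, the strong maximum principle and Hopf's lemma give $\zeta_{t_0}>0$ in $\Sigma_{t_0}$ and $\partial_1u<0$ on $\partial\Sigma_{t_0}$.

On the other hand, there are $t_n\uparrow t_0$ and $x_n\in A\cap\Sigma_{t_n}$ with $\zeta_{t_n}(x_n)<0$. A limit point $\bar x$ of $(x_n)$ has $\zeta_{t_0}(\bar x)\le0$, so it lies on $\partial\Sigma_{t_0}$. The mean value theorem then gives $\partial_1u(\bar x)\ge0$, a contradiction. Hence $t_0=R$, and the monotonicity follows.
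\end{proof}

\subsection{Counting the solutions}

\begin{proof}[Proof of Theorem \ref{T3}]
(i) We claim that, for large $\lambda$, every positive solution $u\le M$ satisfies $u\le1$ on $\{d\ge\rho\}$. Otherwise there are $\lambda_n\to\infty$, positive solutions $u_n\le M$ and points $x_n$ with $d(x_n)\ge\rho$ and $u_n(x_n)>1$. By (A) and \eqref{cacc}, for every $\delta>0$,
$$
c\le\int_{B_{\rho/2}(x_n)}u_n^2\le\frac{C}{\lambda_n\delta}+M^2\,\big|\{d\ge\rho/2,\ V\le\delta\}\big|,
$$
where $c,C>0$ do not depend on $n$ or $\delta$. By \eqref{BW} and $(V3)$, the last measure tends to zero as $\delta\to0$. Letting $n\to\infty$ and then $\delta\to0$, we reach a contradiction.

Since $|u|_\infty>1$, the claim shows that $u$ is of type $\Gamma$ for exactly one nonempty $\Gamma$. By Theorem \ref{T2}(ii), $u=u_{\lambda,\Gamma}$ when $\lambda$ is large.

(ii) Fix $y_0$ with $V(y_0)>0$. By $(V4)$, $V(x)\ge V(y_0)/\kappa$ for all large $|x|$, so \eqref{BW} holds. We next show that, for large $\lambda$, every positive solution has a global maximum point $x_0$ in a fixed compact set. Under $(V5)$(b) this is Lemma \ref{planes}. Under $(V5)$(a) we have $V(x)\ge c(1+|x|)^2$ outside a fixed ball, and Proposition \ref{apriori} excludes maximum points there as soon as $\lambda c>C$.

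Proposition \ref{apriori} now bounds all positive solutions by a constant $M$ independent of $\lambda$. By (i), for large $\lambda$ they are precisely the functions $u_{\lambda,\Gamma}$. These are distinct because their types are distinct, and Theorem \ref{T2}(ii) gives their nondegeneracy and Morse indices.
\end{proof}

\section{Two examples}

\subsection{A nonconvex well}

Let $N\ge2$, $\Omega=\{R<|x|<R+1\}$ and $V=d^2$. All the hypotheses of Theorem \ref{T3}(ii) hold except convexity. Since $\Omega$ contains a ball of radius $1/2$, the level $c_1$ is bounded independently of $R$. By \eqref{GN}, so is $|\nabla\omega|_2^2=\int\omega^2\log\omega^2$ for every least energy solution $\omega$. A radial solution exceeds $1$ somewhere and therefore has $|\nabla\omega|_2^2\ge cR^{N-1}$.

For large $R$, then, no least energy solution is radial. By Theorem \ref{T2}(i), $u_{\lambda,\{1\}}$ is not radial for large $\lambda$, and its rotations form a continuum of positive solutions.

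\subsection{A potential that violates $(V5)$}

Let $V_0(x)=\min\{1,\dist(x,B_1(0))\}$, $x_n=5ne_1$ and
$$
V(x)=2V_0(x)-\sum_{n\ge1}\big(1-V_0(x-x_n)\big).
$$
Conditions $(V1)$--$(V4)$ hold with $k=1$, $\Omega=B_1(0)$ and $\kappa=2$. We show that $(P_\lambda)$ has infinitely many positive solutions for every large $\lambda$.

Write $V-1=W^+-W^-$. Then $W^+=V_0(\cdot-x_n)$ on $B_3(x_n)$, while $0\le W^-\le1$ and $W^-$ vanishes outside $B_2(0)$. Carry out the construction of Section 3 with the potential $W^+$, the single well $B_1(x_n)$ and $\rho=1/3$, and with $\beta(s)$ replaced by
$$
\beta(x,s)=s\max\{2,-\log s^2-\lambda W^-(x)\}.
$$
Inside $B_2(x_n)$ the data do not depend on $n$, up to translation. Outside this ball, the construction and the use of (A) and (B) at the start of Section 4 require only that the potential be continuous and nonnegative and that $2s\le\beta(x,s)\le\beta(s)$ for $s\geq0$. So, for $\lambda$ above a threshold independent of $n$, we obtain a positive solution $v_n$ of the modified equation. It exceeds $1$ somewhere in $B_{4/3}(x_n)$, and it satisfies $v_n\le1/e$ and $\Delta v_n\ge2v_n$ outside that ball. By comparison,
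$$
v_n(x)\le e^{2-|x-x_n|}\quad\mbox{outside }B_2(x_n).
$$
Fix such a $\lambda$. For all large $n$ we have $-\log v_n^2\ge\lambda+2$ on $B_2(0)$, and therefore
$$
-\Delta v_n+\lambda(V-1)v_n=v_n\log v_n^2\quad\mbox{in }\R^N.
$$
The functions $e^{\lambda/2}v_n$ are then positive solutions of $(P_\lambda)$. They are distinct, since $v_n$ attains its maximum only in $B_{4/3}(x_n)$.

\end{document}
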